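\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\cd}{cd}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A Calabi-Yau Mahler measure via theta functions]
{A short evaluation of a Calabi-Yau Mahler measure\\ via theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Papanikolas, Rogers, and Samart evaluated the Mahler measure of
$(x+x^{-1})(y+y^{-1})(z+z^{-1})(w+w^{-1})-16$ in terms of $\zeta(3)$ and an
$L$-value of the newform of weight $4$ and level $8$. We give a short proof of
their formula from Jacobi's classical identities. One substitution turns the
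Mahler measure into an integral of theta functions, and the two terms of the
formula come from the symmetric and antisymmetric parts of the integrand.
\end{abstract}

\maketitle

\section{Introduction}

The Mahler measure $\m(P)$ of a nonzero Laurent polynomial $P(x_1,\ldots,x_n)$
is the mean value of $\log|P|$ on the torus $|x_1|=\cdots=|x_n|=1$. Since the
work of Deninger \cite{Deninger}, Boyd \cite{Boyd}, and Rodriguez Villegas
\cite{RV}, many such mean values have been identified with $L$-values attached
to the variety $P=0$. Two examples, found in \cite{RV} and \cite{Samart}
respectively, are
\begin{align*}
\m\bigl((x+x^{-1})(y+y^{-1})-4\bigr)&=2L'(\chi_{-4},-1),\\
\m\bigl((x+x^{-1})(y+y^{-1})(z+z^{-1})-8\bigr)&=4L'(\eta^6(4\tau),0).
\end{align*}
Here $\chi_{-4}$ is the nontrivial character modulo $4$, and $\eta$ is
Dedekind's function. The next polynomial in this sequence,
\[
R_{16}:=(x+x^{-1})(y+y^{-1})(z+z^{-1})(w+w^{-1})-16,
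\]
defines a Calabi-Yau threefold. Its Mahler measure was determined by
Papanikolas, Rogers, and Samart \cite{PRS}, and our purpose is to give a
simpler proof of their result.

\begin{theorem}[Papanikolas, Rogers, Samart]\label{T:main}
Let $f(\tau)=\eta^4(2\tau)\eta^4(4\tau)$, the normalized newform in
$S_4(\Gamma_0(8))$. Then
\[
\m(R_{16})=8L'(f,0)-28\zeta'(-2).
\]
\end{theorem}

In view of the functional equations of $L(f,s)$ and $\zeta(s)$, an equivalent
statement is
\[
\m(R_{16})=\frac{192}{\pi^4}L(f,4)+\frac{7\zeta(3)}{\pi^2}.
\]

The proof in \cite{PRS}, which is the only earlier one we know, starts from the
$L$-value. The method of Rogers and Zudilin \cite{RZ} converts $L(f,4)$ into a
logarithmic moment of two elliptic integrals. This is turned into a
hypergeometric series by means of several evaluations due to Wan \cite{Wan} and
two Wilf-Zeilberger pairs. That series is not the one for $\m(R_{16})$, and the
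gap is closed by computing a second four-variable Mahler measure in two ways.

We start from the Mahler measure instead, and none of these intermediate
results is needed. In Section~\ref{Sec:measure} we integrate over the variables
two at a time, and write the outcome in terms of Jacobi's theta functions. In
Section~\ref{Sec:proof} one substitution gives
\begin{equation}\label{E:key}
\m(R_{16})=\frac{2}{\pi}\int_0^\infty A(u)B'(u)\,\frac{\d u}{u},
\qquad A=\theta_3^2(e^{-\pi u}),\quad B=\theta_4^2(e^{-\pi u}).
\end{equation}
Now $2AB'=(AB'-A'B)+(AB)'$. The Wronskian $AB'-A'B$ equals $8\pi f(iu/2)$, while
$AB$ is an Eisenstein series, so the theorem can be read off from
\eqref{E:key}.

Three ingredients have earlier sources, although we prove each in the form
needed. The substitution in Lemma~\ref{L:swap} is the device of Rogers and
Zudilin \cite{RZ}. The density in \eqref{E:density} is used in \cite[\S3]{PRS}
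for the auxiliary Mahler measure, and by Straub and Zudilin \cite{SZ} for a
random walk. Formula \eqref{E:mu} is a form of Rodriguez Villegas's modular
expansion \cite{RV}. The simplification comes from applying the first of these
directly to the product of the other two. For related uses of integrals of
Eisenstein series in the study of Mahler measures, see \cite{BN,BZ,SV}.

\section{A formula for $\m(R_{16})$}\label{Sec:measure}

For $u>0$ put $q=e^{-\pi u}$ and
\[
A(u):=\Bigl(\sum_{n\in\Z}q^{n^2}\Bigr)^2,\quad
B(u):=\Bigl(\sum_{n\in\Z}(-1)^nq^{n^2}\Bigr)^2,\quad
C(u):=\Bigl(\sum_{n\in\Z}q^{(n+1/2)^2}\Bigr)^2.
\]
An omitted argument is always $u$, and a prime always denotes a derivative. We
recall some standard facts from \cite[Chs.~2, 3]{BB}. The theta transformation
reads
\begin{equation}\label{E:inv}
A(1/u)=uA(u),\qquad B(1/u)=uC(u),\qquad C(1/u)=uB(u).
\end{equation}
The product expansions give $ABC^2=16\eta^4(iu)\eta^4(2iu)$ and
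$B=\prod_{n\ge1}\tanh^2(\pi nu/2)$; in particular, $B$ and $B'$ are positive.
Jacobi's formula $(\log(B/A))'=\frac{\pi}{2}C^2$ can therefore be written as
\begin{equation}\label{E:wronskian}
AB'-A'B=\frac{\pi}{2}ABC^2=8\pi f(iu/2).
\end{equation}
Finally, let $K(k)=\frac{\pi}{2}\sum_{n\ge0}\binom{2n}{n}^2(k/4)^{2n}$ be the
complete elliptic integral of the first kind. The function $k=B/A$ increases
from $0$ to $1$, with $k\sim4e^{-\pi/(2u)}$ as $u\to0$, and it satisfies
\begin{equation}\label{E:modulus}
K(k)=\frac{\pi}{2}uA,\qquad K\bigl(\sqrt{1-k^2}\bigr)=\frac{\pi}{2}A,\qquad
\frac{\d k}{k}=\frac{\pi}{2}C^2\,\d u.
\end{equation}

It is convenient to express Jacobi's Lambert series through the functions
\[
g(x):=\frac{1}{\cosh\pi x},\qquad
h(x):=-\frac{g'(x)}{x}=\frac{\pi\tanh\pi x}{x\cosh\pi x},\qquad h(0):=\pi^2.
\]
Both are even, positive, continuous, and decreasing on $[0,\infty)$, and both
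decay exponentially.

\begin{lemma}[Jacobi]\label{L:Jacobi}
For $u>0$ we have
\begin{gather}
A=\sum_{n\in\Z}g(nu),\qquad
AB^2=-\frac{1}{\pi^2}\sum_{n\in\Z}g''(nu),\label{E:A}\\
B=\sum_{n\in\Z}(-1)^ng(nu),\qquad
BC^2=8\sum_{n\ge1}(-1)^{n-1}n^2g(nu),\label{E:B}\\
AC=4\sum_{j,n\ge1\text{ odd}}j\,e^{-\pi jnu/2}.\label{E:AC}
\end{gather}
\end{lemma}

\begin{proof}
The Jacobi elliptic functions with nome $q$ have modulus $C/A$, complementary
modulus $B/A$, and quarter period $\pi A/2$. For $z$ near $0$, their Fourier
series \cite[\S\S22.6, 22.61]{WW} are
\begin{align*}
A\dc(Az)&=\sec z+4\sum_{j\ge1}\frac{\chi_{-4}(j)q^j}{1-q^j}\cos jz,\\
B\nd(Az)&=1+4\sum_{n\ge1}\frac{(-q)^n}{1+q^{2n}}\cos 2nz,\\
C\sn(Az)&=4\sum_{j\ge1\text{ odd}}\frac{q^{j/2}}{1-q^j}\sin jz.
\end{align*}
Up to $O(z^3)$, the left sides equal $A+\frac12AB^2z^2$, $B+\frac12BC^2z^2$, and
$ACz$. Compare Taylor coefficients, using $g(0)=1$, $g''(0)=-\pi^2$, and
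\[
g(x)=\frac{2e^{-\pi x}}{1+e^{-2\pi x}}
=2\sum_{j\ge1}\chi_{-4}(j)e^{-\pi jx}\qquad(x>0).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:measure}
The Mahler measure of $R_{16}$ is given by
\[
\m(R_{16})=\frac{1}{2\pi}\sum_{n\in\Z}\int_0^\infty BC^2\,h(n/u)\,\frac{\d u}{u}.
\]
\end{lemma}

\begin{proof}
We first integrate over $z$ and $w$. For $0<k<1$, expanding the logarithm gives
\[
\mu(k):=\m\Bigl((z+z^{-1})(w+w^{-1})\pm\frac4k\Bigr)
=\log\frac4k-\sum_{n\ge1}\binom{2n}{n}^2\frac{(k/4)^{2n}}{2n}
\]
for either sign, so that $k\mu'(k)=-\frac{2}{\pi}K(k)$. Set $k=B/A$. Then
\eqref{E:modulus}, \eqref{E:inv}, and \eqref{E:A} show in turn that
\[
\frac{\d}{\d u}\mu(k)=-\frac{\pi}{2}uAC^2=-\frac{\pi}{2u^2}A(1/u)B^2(1/u)
=\frac{1}{2\pi u^2}\sum_{n\in\Z}g''(n/u).
\]
For every $n$, including $n=0$, the derivative of $h(n/u)/u$ is
$g''(n/u)/u^2$. Hence
\begin{equation}\label{E:mu}
\mu(k)=\frac{1}{2\pi u}\sum_{n\in\Z}h(n/u).
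\end{equation}
There is no constant of integration, because both sides are $\pi/(2u)+o(1)$ as
$u\to0$. Note that $\mu(k)>0$.

Next we integrate over $x$ and $y$. Divide $R_{16}$ by $(x+x^{-1})(y+y^{-1})$,
which has Mahler measure zero, and write $|x+x^{-1}|=2a$, $|y+y^{-1}|=2b$, and
$k=ab$. This gives
\begin{align}
\m(R_{16})&=\frac{4}{\pi^2}\int_0^1\!\!\int_0^1
\frac{\mu(ab)\,\d a\,\d b}{\sqrt{(1-a^2)(1-b^2)}}\notag\\
&=\frac{4}{\pi^2}\int_0^1\mu(k)\int_k^1
\frac{\d b}{\sqrt{(b^2-k^2)(1-b^2)}}\,\d k\notag\\
&=\frac{4}{\pi^2}\int_0^1\mu(k)K\bigl(\sqrt{1-k^2}\bigr)\,\d k,\label{E:density}
\end{align}
where the inner integral is evaluated by $b^2=1-(1-k^2)\sin^2\phi$. With
$k=B/A$, formula \eqref{E:modulus} gives
$\frac{4}{\pi^2}K(\sqrt{1-k^2})\,\d k=BC^2\,\d u$. It remains to insert
\eqref{E:mu} and integrate term by term, which is allowed since all terms are
positive.
\end{proof}

\section{A convolution formula and proof of the main theorem}\label{Sec:proof}

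The proof turns on the fact that $BC^2$ is built from $g$ in the same way that
$4B'/u$ is built from $h$. Since multiplicative convolution is commutative, $g$
and $h$ can trade places.

\begin{lemma}\label{L:swap}
For every real $x$,
\[
\int_0^\infty BC^2\,h(x/u)\,\frac{\d u}{u}
=4\int_0^\infty B'\,g(x/u)\,\frac{\d u}{u^2}.
\]
\end{lemma}

\begin{proof}
Let $c_n=8(-1)^{n-1}n^2$. The second formula in \eqref{E:B} and the derivative
of the first one say that
\[
BC^2=\sum_{n\ge1}c_n\,g(nu),\qquad \frac{4B'}{u}=\sum_{n\ge1}c_n\,h(nu).
\]
Fix $x>0$. For each $n\ge1$, the substitution $u\mapsto x/(nu)$ gives
\[
\int_0^\infty g(nu)\,h(x/u)\,\frac{\d u}{u}
=\int_0^\infty h(nu)\,g(x/u)\,\frac{\d u}{u}.
\]
The integrands are positive. The common value is $O(n^{-4})$, because
$g(nu)=O((nu)^{-4})$ and $\int_0^\infty h(x/u)u^{-5}\,\d u<\infty$. We may
therefore multiply by $c_n$ and sum under the integral signs, which proves the
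lemma for $x>0$. Both sides are even in $x$, and the case $x=0$ follows by
monotone convergence as $x\downarrow0$, since $BC^2$ and $B'$ are positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Apply Lemma~\ref{L:swap} to each term in Lemma~\ref{L:measure}. By \eqref{E:A}
and \eqref{E:inv} we have $\sum_{n\in\Z}g(n/u)=A(1/u)=uA$. Summing the positive
integrands thus gives \eqref{E:key}, and then \eqref{E:wronskian} yields
\begin{equation}\label{E:split}
\m(R_{16})=\frac{2}{\pi}\int_0^\infty AB'\,\frac{\d u}{u}
=8\int_0^\infty f(iu/2)\,\frac{\d u}{u}
+\frac{1}{\pi}\int_0^\infty(AB)'\,\frac{\d u}{u}.
\end{equation}
Since $f$ is a cusp form,
$\int_0^\infty f(iu/2)u^{s-1}\,\d u=\pi^{-s}\Gamma(s)L(f,s)$ is entire, and its
value at $s=0$ is $L'(f,0)$. So the first term on the right of \eqref{E:split}
is $8L'(f,0)$.

In the second term, integrate by parts and then replace $u$ by $1/u$. The
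boundary terms vanish, since $AB\to1$ as $u\to\infty$, while
$AB=u^{-2}A(1/u)C(1/u)$ decays exponentially as $u\to0$. By \eqref{E:inv} and
\eqref{E:AC}, the result is
\[
\frac{1}{\pi}\int_0^\infty AB\,\frac{\d u}{u^2}
=\frac{1}{\pi}\int_0^\infty AC\,u^2\,\d u
=\frac{64}{\pi^4}\sum_{j,n\ge1\text{ odd}}\frac{1}{j^2n^3}
=\frac{64}{\pi^4}\cdot\frac{\pi^2}{8}\cdot\frac{7\zeta(3)}{8}.
\]
This equals $7\zeta(3)/\pi^2=-28\zeta'(-2)$, as required.
\end{proof}

\section{Concluding remarks}

The authors of \cite{PRS} ask why $L(f,4)$ is absent from the formula
\begin{equation}\label{E:aux}
\m\bigl((x+x^{-1})(y+y^{-1})+(z+z^{-1})(w+w^{-1})\bigr)=\frac{7\zeta(3)}{2\pi^2},
\end{equation}
even though the underlying threefold is also associated with $f$. Summing
Lemma~\ref{L:swap} over half-integers instead of integers gives an analytic
explanation. In this case the role of $\mu(k)$ is played by
\[
\nu(k):=\m\bigl((z+z^{-1})(w+w^{-1})\pm4k\bigr)=\frac{2}{\pi}\int_0^kK(t)\,\d t,
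\]
a known evaluation recalled in \cite[\S3]{PRS}. As in Lemma~\ref{L:Jacobi}, the
Fourier series of $\cd$ gives
\[
C=\sum_{n\in\Z+1/2}g(nu),\qquad B^2C=\frac{1}{\pi^2}\sum_{n\in\Z+1/2}g''(nu).
\]
For $k=B/A$ we have $\frac{\d}{\d u}\nu(k)=\frac{\pi}{2u^2}B^2(1/u)C(1/u)$, so
$\nu(k)$ is given by \eqref{E:mu} with $\Z+\frac12$ in place of $\Z$. Since
$C(1/u)=uB$, Lemma~\ref{L:swap} turns the left side of \eqref{E:aux} into
\[
\frac{2}{\pi}\int_0^\infty BB'\,\frac{\d u}{u}
=\frac{1}{\pi}\int_0^\infty C^2u^2\,\d u=\frac{7\zeta(3)}{2\pi^2},
\]
where the last step uses the duplication formula $C^2(u)=4A(2u)C(2u)$. Thus the
two Mahler measures are values of one bilinear expression, at the pairs $(A,B)$
and $(B,B)$. The cusp form enters only through the Wronskian, and the Wronskian
of the second pair is zero.

Our argument does not evaluate the Mahler measure when $16$ is replaced by a
general constant. The functions $\mu$ and $K$ in \eqref{E:density} are then
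taken at different moduli, and a single theta parametrization no longer serves
for both.

\end{document}
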